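\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,url}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Dis}{\mathrm{Dis}}
\newcommand{\LMlt}{\mathrm{LMlt}}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\gen}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Subquandles of iterated abelian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quandle will be called $m$-affine if it is built from a point by $m$ abelian extensions; the $1$-affine quandles are the affine ones. Jedli\v cka, Pilitowska, Stanovsk\'y and Zamojska-Dzienio proved that a quandle embeds into an affine quandle if and only if it is abelian. We extend their theorem to all abelian congruences of all left quasigroups, and we characterize the subquandles of $m$-affine quandles for every $m$. We deduce that a quandle of solvable length $n$ embeds into a $\lfloor(3n-1)/2\rfloor$-affine quandle, and we show that this bound is optimal for every $n$. The optimal bound is $\lfloor 3n/2\rfloor$ for racks and $n$ for left quasigroups. All the embeddings preserve finiteness.
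\end{abstract}

\maketitle

\section{Introduction}

Affine quandles are the simplest quandles that can be written in linear coordinates. Their subquandles were described by Jedli\v cka, Pilitowska, Stanovsk\'y and Zamojska-Dzienio \cite[Theorem 2.2]{JPSZ}: a quandle embeds into an affine one if and only if its displacement group is abelian and semiregular, and this happens if and only if the quandle is abelian in the sense of commutator theory. An affine quandle is an abelian extension of a point. What happens when the point is replaced by an arbitrary base? And what happens when the extension is iterated?

For loops, the answers are as simple as possible: abelian congruences come from abelian extensions, and the solvable loops of commutator theory are the iterated abelian extensions \cite{SV}. For racks and quandles, the closest earlier work is that of Bonatto and Stanovsk\'y \cite{BS}. They extended the group-theoretic part of \cite[Theorem 2.2]{JPSZ} to congruences of a class of left quasigroups containing all racks, and they proved that a rack is solvable if and only if its displacement group is. On the representation side, they found an abelian congruence which does \emph{not} come from an abelian extension \cite[Section 7]{BS}. Bonatto obtained affine representations of some connected medial racks \cite{Bo1}, and showed that idempotent abelian left quasigroups are quandles \cite{Bo2}.

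We show that the representation is always available up to an embedding. A congruence $\alpha$ of a left quasigroup $Q$ is abelian if and only if $Q$ embeds over $Q/\alpha$ into an abelian extension of $Q/\alpha$, and the extension can be taken to satisfy all identities of $Q$ (Theorem \ref{thm:cong}). Neither idempotence nor distributivity is needed. The construction is explicit, so it also provides the explicit affine representation which was missing in \cite{JPSZ}.

One would now expect that a quandle of solvable length $n$ embeds into a quandle built by $n$ abelian extensions. This is true for $n\le2$ and false for every $n\geq3$. The reason is that a point added on one level can have a large stabilizer, which forces commutation relations on the next level. We prove that these relations are the only obstruction (Theorem \ref{thm:series}), and we determine exactly how many additional extensions they can cost (Theorem \ref{thm:length}).

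The paper is divided as follows. Section \ref{sec:term} fixes the terminology and states the three theorems. Section \ref{sec:hull} introduces our main tool, the affine hull. Abelian congruences are treated in Section \ref{sec:cong}, and iterated extensions of racks in Section \ref{sec:series}. The upper bounds are proved in Section \ref{sec:upper}, and Section \ref{sec:lower} contains the examples attaining them.

\section{Terminology and main results}\label{sec:term}

\subsection{Left quasigroups, racks and quandles}

Groups act on the left, $[g,h]=ghg^{-1}h^{-1}$, and $G'$ is the derived subgroup of $G$. A \emph{left quasigroup} is a non-empty set $Q$ with an operation $*$ whose translations $L_x:y\mapsto x*y$ are bijective. The division $x\backslash y=L_x^{-1}(y)$ counts as a basic operation. A \emph{rack} is a left quasigroup with $L_{x*y}=L_xL_yL_x^{-1}$, and a \emph{quandle} is a rack with $x*x=x$. In a \emph{projection quandle}, $x*y=y$.

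The translations generate the group $\LMlt(Q)$. An equivalence $\alpha$ is a congruence if and only if it is $\LMlt(Q)$-invariant and $L_xL_y^{-1}$ preserves every block whenever $x\,\alpha\,y$. In this case, $\Dis_\alpha$ denotes the normal closure of these elements $L_xL_y^{-1}$ in $\LMlt(Q)$. It is contained in $\LMlt^\alpha$, the kernel of the action on $Q/\alpha$, and it maps onto $\Dis_{\alpha/\beta}$ for every congruence $\beta\le\alpha$. We write $0$ and $1$ for the least and the greatest congruence. The \emph{displacement group} is $\Dis(Q)=\Dis_1$. All translations have the same image in $\LMlt(Q)/\Dis(Q)$, so this quotient is cyclic. In a rack we have $[g,L_x]=L_{gx}L_x^{-1}$ for $g\in\LMlt(Q)$, and therefore
\begin{equation}\label{eq:central}
[\LMlt^\alpha,\LMlt(Q)]\le\Dis_\alpha .
\end{equation}

Let $\alpha$ be an equivalence on a set $X$. A group acting on $X$ will be called \emph{$\alpha$-flat} if it preserves every block of $\alpha$ and induces an abelian semiregular permutation group on each of them. Semiregular means that only the identity has a fixed point.

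\subsection{Abelian congruences and abelian extensions}

A congruence $\alpha$ is \emph{abelian} \cite{FM} if
\[t(a,\bar u)=t(a,\bar v)\ \Rightarrow\ t(b,\bar u)=t(b,\bar v)\]
for every term $t$, all $a\,\alpha\,b$, and all tuples $\bar u,\bar v$ which are $\alpha$-related in each coordinate. Changing one entry at a time, we may allow $a,b$ to be tuples too. A left quasigroup is \emph{solvable of length at most $n$} if it has congruences $1=\alpha_0\ge\dots\ge\alpha_n=0$ such that each $\alpha_k/\alpha_{k+1}$ is abelian in $Q/\alpha_{k+1}$. This property passes to subalgebras.

Following \cite{AG,BS}, an \emph{abelian extension} of a left quasigroup $F$ is a set $F\times A$, where $A$ is an abelian group, with an operation
\[(r,a)*(s,b)=(r*s,\ \varphi_{r,s}(a)+\psi_{r,s}(b)+\theta_{r,s}),\]
where $\varphi_{r,s}\in\mathrm{End}(A)$, $\psi_{r,s}\in\mathrm{Aut}(A)$ and $\theta_{r,s}\in A$. We call a left quasigroup \emph{$0$-affine} if it has one element, and \emph{$(m+1)$-affine} if it is isomorphic to an abelian extension of an $m$-affine one. The $1$-affine quandles are precisely the affine quandles, $a*b=(1-\psi)(a)+\psi(b)$.

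\subsection{Main results}

\begin{theorem}\label{thm:cong}
For a congruence $\alpha$ of a left quasigroup $Q$, the following are equivalent:
\begin{enumerate}
\item $Q$ has an embedding into an abelian extension $E$ of $Q/\alpha$ which commutes with the projections onto $Q/\alpha$;
\item $\Dis_\alpha$ is $\alpha$-flat, and $L_{hx}L_x^{-1}=L_{hy}L_y^{-1}$ for all $h\in\Dis_\alpha$ and $x\,\alpha\,y$;
\item $\alpha$ is abelian.
\end{enumerate}
One can choose $E$ to satisfy all identities of $Q$, and to be finite if $Q$ is finite. If $Q$ is a rack, the second part of \textup{(2)} follows from the first.
\end{theorem}

For a quandle and $\alpha=1$, this is the equivalence of conditions (1), (2) and (4) of \cite[Theorem 2.2]{JPSZ}. For racks, $(2)\Leftrightarrow(3)$ is contained in \cite[Theorem 1.1]{BS}. In general the second part of (2) cannot be dropped, as the operation $x*y=x^2+y$ on $\Z_3$ shows.

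The next theorem uses \emph{admissible series}. These are chains of congruences paired with subgroups of the displacement group, see Definition \ref{def:series}. A rack has such a series of length $1$ if and only if its displacement group is abelian and semiregular.

\begin{theorem}\label{thm:series}
For a rack $Q$ and an integer $m\geq1$, the following are equivalent:
\begin{enumerate}
\item $Q$ embeds into an $m$-affine rack $E$;
\item $Q$ has an admissible series of length $m$.
\end{enumerate}
One can choose $E$ so that it is a quandle if $Q$ is a quandle, and finite if $Q$ is finite.
\end{theorem}

\begin{theorem}\label{thm:length}
Let $Q$ be a left quasigroup which is solvable of length at most $n$, where $n\ge1$.
\begin{enumerate}
\item $Q$ embeds into an $n$-affine left quasigroup.
\item If $Q$ is a rack, it embeds into a $\lfloor 3n/2\rfloor$-affine rack.
\item If $Q$ is a quandle, it embeds into a $\lfloor(3n-1)/2\rfloor$-affine quandle.
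\end{enumerate}
If $Q$ is finite, the larger structure can be chosen finite. None of the three bounds can be lowered for any $n$, even for finite $Q$.
\end{theorem}

By Theorem \ref{thm:cong}, a subalgebra of an $n$-affine left quasigroup is solvable of length at most $n$. Thus we obtain the following.

\begin{corollary}
The statement ``$Q$ is solvable of length at most $n$ if and only if it embeds into an $n$-affine structure of the same kind'' holds for left quasigroups for all $n\geq1$, for quandles exactly when $n\le2$, and for racks exactly when $n=1$.
\end{corollary}

\section{Affine hulls}\label{sec:hull}

An \emph{affine space} is a set with a regular action of an abelian group, its \emph{translation group}. A map $f$ between affine spaces is \emph{affine} if $f(x+a)=f(x)+f'(a)$ for a homomorphism $f'$, its \emph{linear part}. Affine maps preserve the \emph{alternating sums} $x_1-x_2+\dots+x_r$, where $r$ is odd. For example, a coset of an abelian normal subgroup is an affine space under left multiplication, and its alternating sums are the products $g_1g_2^{-1}\cdots g_r$.

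The following construction is a blockwise form of the linearization used by Quackenbush \cite{Qu} and by Kearnes and Szendrei \cite{KS}.

\begin{de}\label{def:hull}
Let a group $G$ act on a set $X$, let $\alpha$ be a $G$-invariant equivalence, and let $P\trianglelefteq G$ be $\alpha$-flat. For a block $B$, let $D_B$ be the group induced by $P$ on $B$, written additively, and let $\Z B$ be the free abelian group on $B$. Put
\[M_B=(\Z B\oplus D_B)/\gen{\,d(x)-x-d:\ d\in D_B,\ x\in B\,}.\]
The sum of the coefficients in $\Z B$ defines a homomorphism $M_B\to\Z$. Let $A_B$ be its kernel and $\widehat B$ the preimage of $1$, an affine space over $A_B$. The \emph{hull} $\widehat X$ is the disjoint union of the \emph{fibers} $\widehat B$. For an integer $e$, let $\widehat X/e$ be the disjoint union of the spaces $\widehat B/eA_B$.
\end{de}

\begin{lemma}\label{l:hull}
In the situation of Definition \ref{def:hull}, the following hold.
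\begin{enumerate}
\item If $T$ is a transversal of the $P$-orbits in $B$, then $M_B=\Z T\oplus D_B$. The set $B$ embeds into $\widehat B$, and also into $\widehat B/eA_B$ if $e\ge2$ and $eD_B=0$. Every point of $\widehat B$ is an alternating sum of points of $B$.
\item Let $f$ map $B$ to an affine space. If, for each $p\in P$, the difference $f(px)-f(x)$ is independent of $x\in B$, then $f$ has a unique affine extension to $\widehat B$.
\item The action of $G$ extends uniquely to an action on $\widehat X$ by affine maps between fibers. An element $p\in P$ acts on $\widehat B$ as the translation by $p|_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each point of $B$ is uniquely of the form $d(t)$ with $d\in D_B$ and $t\in T$. The assignments $d(t)\mapsto(t,d)$ and $d\mapsto(0,d)$ respect the relations and invert the natural map $\Z T\oplus D_B\to M_B$. Both embeddings follow. The last claim holds because $B$ generates $M_B$.

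(2) The difference depends only on $p|_B$, and it defines a homomorphism $\chi$ on $D_B$. After choosing an origin in the target, $f$ and $\chi$ give a homomorphism on $\Z B\oplus D_B$ which kills the relations. Restrict it to $\widehat B$. Uniqueness follows from (1).

(3) Apply (2) to $g:B\to\widehat{gB}$, using $g(px)-g(x)=(gpg^{-1})|_{gB}$. The remaining claims follow from uniqueness.
\end{proof}

An \emph{affine bundle} is a surjective homomorphism $E\to F$ of left quasigroups whose fibers $E_r$ are affine spaces, such that every map $*:E_r\times E_s\to E_{r*s}$ is affine. For racks, compare Jackson's extensions \cite{Ja}. Since $L_x$ maps fibers bijectively onto fibers, the linear part in the second variable is invertible. Hence the division, and with it every term operation, is affine on products of fibers. Every abelian extension is an affine bundle. Conversely, if all translation groups of a bundle are isomorphic, a choice of origins turns it into an abelian extension.

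If $G$ acts on $X$, then every map $\lambda:X\to G$ defines a left quasigroup by $x*y=\lambda(x)y$. We call $\lambda$ \emph{equivariant} if $\lambda(gx)=g\lambda(x)g^{-1}$. In that case $X$ is a rack, as in Joyce's augmented quandles \cite{Joy}.

\begin{proposition}\label{p:hull}
In the situation of Definition \ref{def:hull}, let $P$ be abelian, and let $\lambda:X\to G$ satisfy
\begin{equation}\label{eq:lambda}
\lambda(x)\lambda(y)^{-1}\in P\qquad\text{and}\qquad\lambda(px)\lambda(x)^{-1}=\lambda(py)\lambda(y)^{-1}
\end{equation}
for all $x\,\alpha\,y$ and $p\in P$. Then $\lambda$ extends to $\widehat X$, mapping each fiber affinely into a coset of $P$. With $u*v=\lambda(u)v$, the hull is an affine bundle over $X/\alpha$ which contains $X$ and satisfies all identities of $X$.

If $\lambda$ is equivariant, the second condition in \eqref{eq:lambda} follows from the first, and the extension is equivariant. If $e\geq2$ is a multiple of the exponent of $P$, all this also holds for $\widehat X/e$.
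\end{proposition}

\begin{proof}
The first condition makes $\alpha$ a congruence, and Lemma \ref{l:hull}(2) extends $\lambda$. The projection $\widehat X\to X/\alpha$ is a homomorphism because $P$ preserves the fibers. Fix $u\in\widehat B$ and $v\in\widehat C$. Let $\lambda':A_B\to P$ be the linear part of $\lambda$, and let $\psi$ be the linear part of $\lambda(u)$ on $\widehat C$. Then
\[(u+a)*(v+b)=\lambda'(a)\lambda(u)(v+b)=u*v+\lambda'(a)|_{B*C}+\psi(b),\]
so we have an affine bundle. The two sides of an identity of $X$ are affine maps on $\widehat B_1\times\dots\times\widehat B_k$ which agree on $B_1\times\dots\times B_k$. Taking alternating sums in one variable at a time, we see that they agree everywhere.

If $\lambda$ is equivariant, then $\lambda(px)\lambda(x)^{-1}=[p,\lambda(x)]$, which depends only on $p$ and the coset $P\lambda(x)$. The affine maps $u\mapsto\lambda(gu)$ and $u\mapsto g\lambda(u)g^{-1}$ agree on $B$, hence on $\widehat B$. Finally, the action of $G$ and the map $\lambda$ both descend to $\widehat X/e$, which contains $X$ by Lemma \ref{l:hull}(1).
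\end{proof}

The fibers of a hull may have different sizes. This is easy to repair.

\begin{lemma}\label{l:pad}
Let $\pi:Y\to F$ be an affine bundle. Let a group $G$ act on $Y$ by affine maps between fibers, and suppose that every $L_y$ is induced by an element of $G$. Then there are abelian groups $C_O$, indexed by the $G$-orbits $O$ of $F$, such that
\[Y^\sharp=\{(y,c):\ y\in Y,\ c\in C_{G\pi(y)}\},\qquad (x,c)*(y,d)=(x*y,d),\]
is an abelian extension of $F$ containing $Y=Y\times\{0\}$. It is finite if $Y$ is finite. If $G=\LMlt(Y)$, it satisfies all identities of $Y$.
\end{lemma}

\begin{proof}
The translation groups over an orbit $O$ are all isomorphic to one group $A_O$. Put $C_O=\bigoplus_{O'\ne O}A_{O'}$. Then $Y^\sharp$ is an affine bundle with all translation groups isomorphic to $\bigoplus_OA_O$.

Let $G=\LMlt(Y)$. If there is just one orbit, then $Y^\sharp=Y$. Otherwise $Y$ maps onto the two-element projection quandle, so the identities of $Y$ hold in all projection quandles. And $Y^\sharp$ is a subalgebra of the product of $Y$ and a projection quandle.
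\end{proof}

\section{Abelian congruences}\label{sec:cong}

\begin{proof}[Proof of Theorem \ref{thm:cong}]
$(1)\Rightarrow(3)$. Term operations of $E$ are affine on products of fibers. Hence $t(a,\bar u)-t(a,\bar v)$ does not change when $a$ moves within its fiber.

$(3)\Rightarrow(2)$. Flatness is known \cite[Lemma 5.1]{BS}; we include the argument since it also gives the second condition. An element $h\in\Dis_\alpha$ is a product of conjugates of elements $L_xL_y^{-1}$ with $x\,\alpha\,y$. Replacing all subscripts by distinct variables, we get a group word $\mathsf w(\bar s)$ in the symbols $L_{s_i}$, and $\alpha$-related tuples $\bar u,\bar v$ with $\mathsf w(\bar u)=1$ and $\mathsf w(\bar v)=h$.

If $ha=a$, then $\mathsf w(\bar u)(a)=\mathsf w(\bar v)(a)$, and thus $hb=b$ for every $b\,\alpha\,a$. Next, choose $\mathsf w',\bar u',\bar v'$ in the same way for $h'\in\Dis_\alpha$. Fix $z\in Q$ and put $t(\bar s,\bar s')=[\mathsf w(\bar s),\mathsf w'(\bar s')](z)$. From $t(\bar u,\bar u')=z=t(\bar u,\bar v')$ we get
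\[z=t(\bar v,\bar u')=t(\bar v,\bar v')=[h,h'](z).\]
Hence $\Dis_\alpha$ is $\alpha$-flat. Finally, let $x\,\alpha\,y$ and consider
\[t(q,\bar s)=L_{\mathsf w(\bar s)(q)}\,L_q^{-1}\,L_y\,L_{\mathsf w(\bar s)(y)}^{-1}(z).\]
We have $t(y,\bar u)=z=t(y,\bar v)$, and so $t(x,\bar v)=t(x,\bar u)=z$. As $z$ is arbitrary, $L_{hx}L_x^{-1}=L_{hy}L_y^{-1}$.

$(2)\Rightarrow(1)$. The group $P=\Dis_\alpha$ is abelian, since it is abelian on every block. Apply Proposition \ref{p:hull} to $X=Q$, $G=\LMlt(Q)$ and $\lambda(x)=L_x$. Let $Y=\widehat Q$ if $Q$ is infinite, and $Y=\widehat Q/e$ with $e=2|P|$ otherwise. Lemma \ref{l:pad}, for the group $\LMlt(Y)$, gives an extension $E=Y^\sharp$ with all the required properties. If $Q$ is a rack, then $\lambda$ is equivariant, so the second condition in (2) is automatic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}(1)]
We use induction, starting from the trivial case $n=0$. Let $\alpha=\alpha_{n-1}$ be taken from a chain witnessing solvability. Then $Q/\alpha$ lies in an $(n-1)$-affine left quasigroup $F$, and $Q$ embeds into an abelian extension $(Q/\alpha)\times A$. Extend the latter to $F\times A$ by putting $\varphi_{r,s}=0$, $\psi_{r,s}=1$ and $\theta_{r,s}=0$ for all new pairs $(r,s)$. Both steps preserve finiteness.
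\end{proof}

\begin{remark}
For a finite abelian quandle $Q$, the idea of the hull gives a closed formula. Let $D=\Dis(Q)$, written additively, let $T$ be a transversal of the orbits, and fix $o\in Q$. Define an automorphism $\psi$ of $D\oplus\Z_e^T$, where $e=2|D|$, by $\psi(d)=L_odL_o^{-1}$ for $d\in D$ and $\psi(t)=t-L_tL_o^{-1}$ for $t\in T$. Comparing with the description of $Q$ in \cite[Lemma 4.3]{JPSZ}, we see that $d(t)\mapsto d+t$ embeds $Q$ into the affine quandle given by $\psi$. This avoids the non-constructive extension lemma used in \cite{JPSZ}.
\end{remark}

\section{The characterization theorem}\label{sec:series}

The extension of $\varphi,\psi,\theta$ in the last proof need not preserve distributivity, so racks require a different argument. In this section and the next, $Q$ is a rack and $G=\LMlt(Q)$.

\begin{de}\label{def:series}
A \emph{pair} $(\alpha,P)$ consists of a congruence $\alpha$ and a subgroup $P\trianglelefteq G$ with $\Dis_\alpha\le P\le\Dis(Q)\cap\LMlt^\alpha$. For two pairs, we write $(\alpha,P)\to(\beta,R)$ if $\beta\le\alpha$, $R\le P$, and
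\begin{itemize}
\item[(S1)] $P$ is $\alpha/\beta$-flat on $Q/\beta$;
\item[(S2)] whenever $x_1,\dots,x_r$ ($r$ odd) lie in one block of $\alpha$, and $g\in G$ fixes the point $[x_1]-[x_2]+\dots+[x_r]$ of the hull of $Q/\beta$ with respect to $\alpha/\beta$ and $P$, we have
\[[g,\ L_{x_1}L_{x_2}^{-1}\cdots L_{x_r}]\in R.\]
\end{itemize}
An \emph{admissible series of length $m$} is a chain
\[(1,\Dis(Q))=(\alpha_0,P_0)\to(\alpha_1,P_1)\to\dots\to(\alpha_m,P_m)=(0,1).\]
\end{de}

We shall use the following form of (S2). Assume (S1), and put $W=P'R$. Then $W\le\LMlt^\beta$, so $W/R$ is central in $G/R$ by \eqref{eq:central}. Proposition \ref{p:hull} applies to the action of $G/W$ on $Q/\beta$, the subgroup $P/W$ and the equivariant map $\lambda([x])=L_xW$. The product in (S2) represents $\lambda(u)$, where $u$ is the corresponding point of the hull. Thus (S2) says that
\begin{equation}\label{eq:stab}
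[G_u,t]\le R\quad\text{for every point $u$ of the hull and every $t$ with $tW=\lambda(u)$.}
\end{equation}
Since $W/R$ is central, it is enough to check one such $t$ for each $u$. By equivariance, we always have $[G_u,t]\le W$.

\begin{proof}[Proof of Theorem \ref{thm:series}]
$(1)\Rightarrow(2)$. Let $Q\le E$, where $E=E_m\to\dots\to E_0$ is a tower of abelian extensions of a point, and let $\beta_k$ be the kernel of $E\to E_k$. Let $H\le\LMlt(E)$ be generated by the $L_x$ with $x\in Q$. Let $H_0$ be the normal closure in $H$ of all $L_xL_y^{-1}$ with $x,y\in Q$; it contains $H'$. The restriction $\rho:H\to G$ is onto, and $\rho(H_0)=\Dis(Q)$. Put
\[\alpha_k=\beta_k\cap Q^2,\qquad P_k=\rho(H_0\cap\Dis_{\beta_k}).\]
These are pairs, descending from $(1,\Dis(Q))$ to $(0,1)$. The group $\Dis_{\beta_k}$ acts by translations on every fiber of $E_{k+1}\to E_k$, which gives (S1). By Lemma \ref{l:hull}(2), the inclusion $Q/\alpha_{k+1}\subseteq E_{k+1}$ extends to a map $\iota$ from the hull to $E_{k+1}$ which is affine on fibers. By uniqueness, $\iota$ commutes with the action of $H$.

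Let $g=\rho(h)$ fix $u=[x_1]-[x_2]+\dots+[x_r]$, and choose $w\in E$ over $\iota(u)$. Then $hw\ \beta_{k+1}\ w$, so $[h,L_w]\in\Dis_{\beta_{k+1}}$. The formula for an abelian extension shows that $\ell=L_{x_1}L_{x_2}^{-1}\cdots L_{x_r}\in H$ and $L_w$ act in the same way on $E_{k+1}$. Hence \eqref{eq:central}, applied to $E$, gives $[h,\ell]\in\Dis_{\beta_{k+1}}$. This commutator also lies in $H_0$, and (S2) follows.

\smallskip
$(2)\Rightarrow(1)$. Let $\Gamma=G\times\gen c$, where $c$ acts trivially on $Q$ and has order $2|G|$ if $Q$ is finite, and infinite order otherwise. Then
\begin{equation}\label{eq:degree}
\gen t\cap G=1\quad\text{for every }t\in Gc.
\end{equation}
By induction on $k$, we construct a $k$-affine rack $E_k$, an action of $\Gamma/P_k$ on it, and an equivariant map $\varepsilon_k:E_k\to\Gamma/P_k$ with values in the image of $Gc$, such that
\begin{itemize}
\item $x*y=\varepsilon_k(x)y$ for all $x,y\in E_k$;
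\item $E_k$ contains the $\Gamma$-set $Q/\alpha_k$, and $\varepsilon_k([x])=L_xcP_k$ for $x\in Q$;
\item $E_k$ is a quandle if $Q$ is a quandle, and finite if $Q$ is finite.
\end{itemize}
The case $k=m$ proves the theorem. For $k=0$ a point will do, since $\Gamma/P_0$ is abelian. Assume that $E_k$ is given, and write $P=P_k$, $R=P_{k+1}$, $W=P'R$.

\emph{Step 1: a bundle over $E_k$.} Choose a point $w$ in each $\Gamma$-orbit of $E_k\smallsetminus(Q/\alpha_k)$, and $t_w\in Gc$ representing $\varepsilon_k(w)$. Put $S_w=\gen{t_w}$ if $Q$ is a quandle, and $S_w=1$ otherwise. In both cases $S_wW$ fixes $w$. Consider the $\Gamma/W$-set
\[X=Q/\alpha_{k+1}\ \sqcup\ \bigsqcup_w\Gamma/S_wW.\]
Define $\pi:X\to E_k$ and $\lambda:X\to\Gamma/W$ by
\begin{align*}
\pi([x])&=[x]_{\alpha_k},&\lambda([x])&=L_xcW,\\
\pi(gS_wW)&=gw,&\lambda(gS_wW)&=gt_wg^{-1}W.
\end{align*}
Both maps are equivariant, $\pi$ is onto, and $\lambda$ reduces to $\varepsilon_k\pi$ modulo $P$. So $\lambda$ makes $X$ a rack, and a quandle if $Q$ is one, and $\pi$ is a homomorphism. The abelian group $P/W$ is flat with respect to the kernel of $\pi$. Indeed, on $Q/\alpha_{k+1}$ this is (S1), and elsewhere $P/W$ acts freely by \eqref{eq:degree}. Proposition \ref{p:hull} gives an affine bundle $\widehat X\to E_k$ satisfying the identities of $X$, with an equivariant map $\lambda:\widehat X\to\Gamma/W$.

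\emph{Step 2: stabilizers.} We claim that
\begin{equation}\label{eq:lift}
[\Gamma_u,t]\le R\quad\text{whenever }u\in\widehat X\text{ and }tW=\lambda(u).
\end{equation}
If $u$ lies over $Q/\alpha_k$, this is \eqref{eq:stab}. Otherwise, by equivariance, we may assume that $u\in\widehat B$, where $B=\pi^{-1}(w)=\Gamma_w/S_wW$. The group $\Gamma_w$ centralizes $t_w$ modulo $P$, so $S_wP\trianglelefteq\Gamma_w$. Put $\Delta=\Gamma_w/S_wP$. By Lemma \ref{l:hull}(2), the projection $B\to\Delta$ extends to a $\Gamma_w$-equivariant map from $\widehat B$ to the elements of $\Z\Delta$ with coefficient sum $1$. If a subgroup of $\Delta$ fixes such an element, then the coefficients are constant on its cosets, so the subgroup is finite and its order divides $1$. Therefore $\Gamma_u\le S_wP$.

By Lemma \ref{l:hull}(3), $\Gamma_u\cap P=W$. If $S_w=1$, we get $\Gamma_u=W$. In the quandle case, $t$ fixes $u$ and $S_wP=\gen tP$, so $\Gamma_u=\gen tW$. As $W/R$ is central, \eqref{eq:lift} holds in both cases.

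\emph{Step 3: finiteness.} If $Q$ is infinite, put $Y=\widehat X$. Otherwise put $e=|\Gamma|$ and $Y=\widehat X/e^2$, a finite bundle. We check that \eqref{eq:lift} remains true in $Y$, by the usual averaging argument for first cohomology. Let $u\in\widehat B$, and let $K$ be the stabilizer of its image in $Y$. For $g\in K$ we have $b_g=gu-u\in e^2A_B$, so there is $a\in eA_B$ with $|K|a=\sum_{g\in K}b_g$. For $h\in K$ we have $hb_g=b_{hg}-b_h$, and hence
\[|K|\big(h(u+a)-(u+a)\big)=|K|b_h+\sum_{g\in K}(hb_g-b_g)=0.\]
The difference $h(u+a)-(u+a)$ lies in $eA_B$, which is torsion-free by Lemma \ref{l:hull}(1). So $K$ fixes $u+a$. Since $\lambda(u+a)=\lambda(u)$, the claim follows from Step 2.

\emph{Step 4: lifting.} In each $\Gamma$-orbit of $Y$, choose a point $u$ and an element $t$ with $tW=\lambda(u)$; for $u=[x]\in Q/\alpha_{k+1}$, take $t=L_xc$. By \eqref{eq:lift}, the rule $\varepsilon_{k+1}(gu)=gtg^{-1}R$ defines an equivariant lift of $\lambda$ to $\Gamma/R$. Let $E_{k+1}=Y^\sharp$ be given by Lemma \ref{l:pad} for the group $\Gamma$. Put $g(y,d)=(gy,d)$ and $\varepsilon_{k+1}(y,d)=\varepsilon_{k+1}(y)$. Then all the required properties hold for $k+1$.
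\end{proof}

\section{Upper bounds}\label{sec:upper}

\begin{lemma}\label{l:auto}
Let $(\alpha,P)$ and $(\beta,R)$ be pairs with $\beta\le\alpha$ and $R\le P$ which satisfy \textup{(S1)}. Then \textup{(S2)} holds in each of the following cases:
\begin{itemize}
\item[(a)] $P/R$ is abelian;
\item[(b)] $P$ is transitive on every block of $\alpha/\beta$;
\item[(c)] $Q$ is a quandle and $(\alpha,P)=(1,\Dis(Q))$.
\end{itemize}
\end{lemma}

\begin{proof}
We verify \eqref{eq:stab}. In case (a), we have $W=R$.

In case (b), the hull equals $Q/\beta$ by Lemma \ref{l:hull}(1). If $g$ fixes $u=[x]$, then $[g,L_x]=L_{gx}L_x^{-1}\in\Dis_\beta\le R$.

In case (c), the hull is a quandle, so $t$ fixes $u$. Since $t$ generates $G$ modulo $\Dis(Q)$, every $g\in G_u$ has the form $dt^j$, where $d\in\Dis(Q)$ fixes $u$. The hull has a single fiber, on which $d$ is a translation. Thus $d\in\LMlt^\beta$, and $[g,t]=[d,t]\in R$ by \eqref{eq:central}.
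\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}(2),(3)]
By Theorem \ref{thm:series}, we need admissible series of the stated lengths. By Theorem \ref{thm:cong}, there are congruences $1=\alpha_0\ge\dots\ge\alpha_n=0$ such that $\Dis_{\alpha_k}$ is $\alpha_k/\alpha_{k+1}$-flat. Let $\mathcal O$ be the congruence whose blocks are the $G$-orbits. An element of $G$ fixes $x$ modulo $\alpha_{k+1}$ if and only if it fixes $x$ modulo $\alpha_{k+1}\cap\mathcal O$. Hence flatness survives if we replace $\alpha_k$ by $\alpha_k\cap\mathcal O$ for all $k\ge1$, and we may assume that $\alpha_1\le\mathcal O$.

Let $\alpha\ge\beta\ge\gamma$ be three consecutive members of the chain. Put $C=(\Dis_\alpha)'\,\Dis_\beta$. By flatness $C\le\LMlt^\beta$, so $(\beta,C)$ is a pair. Let $x\,\omega\,y$ mean that $hx\ \gamma\ y$ for some $h\in\Dis_\beta$. This equivalence is $G$-invariant, lies between $\gamma$ and $\beta$, and its blocks are preserved by $\Dis_\beta$. So it is a congruence, and $(\omega,\Dis_\beta)$ is a pair. We claim that
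\begin{equation}\label{eq:three}
(\alpha,\Dis_\alpha)\to(\beta,C)\to(\omega,\Dis_\beta)\to(\gamma,\Dis_\gamma).
\end{equation}
The first and the third arrow satisfy (S1) by the choice of the chain, and they satisfy (S2) by Lemma \ref{l:auto}(a) and (b), respectively. For the second arrow, note that $C/\Dis_\beta$ is central in $G/\Dis_\beta$ by \eqref{eq:central}. Thus $C$ commutes with $G$ on $Q/\omega$, and an element of $C$ which fixes a point of $Q/\omega$ fixes its whole $G$-orbit. Since $\beta\le\mathcal O$, this gives (S1), and Lemma \ref{l:auto}(a) gives (S2).

So two steps of the chain cost three arrows. If a single step is left at the end, it costs one arrow, because $(\alpha_{n-1},\Dis_{\alpha_{n-1}})\to(0,1)$ by Lemma \ref{l:auto}(a). The total is $\lfloor3n/2\rfloor$. In a quandle, we can begin with $(1,\Dis(Q))\to(\alpha_1,\Dis_{\alpha_1})$ by Lemma \ref{l:auto}(c), and the total becomes $1+\lfloor3(n-1)/2\rfloor=\lfloor(3n-1)/2\rfloor$.
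\end{proof}

\section{Examples attaining the bounds}\label{sec:lower}

For $n=1$, any affine quandle with more than one element shows that the bounds are optimal. Fix $n\geq2$. We construct a finite quandle and a finite rack in parallel, and refer to them as the \emph{quandle case} and the \emph{rack case}.

\subsection{The groups}

For a finite vector space $V$ over $\F_p$, the Heisenberg group $\Heis(V)$ is the set $V\times V^*\times\F_p$ with
\[(v,f,s)(v',f',s')=(v+v',\ f+f',\ s+s'+f(v')).\]
Its distinguished element $z=(0,0,1)$ is central, and the commutator of the two factors above is $z^{f(v')-f'(v)}$. We regard $V$ and $V^*$ as abelian subgroups. The group $\mathrm{GL}(V)$ acts on $\Heis(V)$ by automorphisms fixing $z$.

We define finite groups $H_1\le\dots\le H_n$ and elements $z_i\in Z(H_i)$, whose orders alternate between $2$ and $3$. In the quandle case, $H_1=\gen{z_1}$ has order $2$. In the rack case, $H_1=\Heis(\F_3)$, with distinguished element $z_1$ and standard generators $g_1=(1,0,0)$, $t_1=(0,\mathrm{id},0)$.

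Let $i\ge2$, and let $p\in\{2,3\}$ differ from the order of $z_{i-1}$. Then $V=(1-z_{i-1})\F_p[H_{i-1}]$ is a non-zero $H_{i-1}$-module, and $1-z_{i-1}$ is invertible on $V$ and on $V^*$. Put $N_i=\Heis(V)$, with distinguished element $z_i$, and
\[H_i=U_i\rtimes H_{i-1},\qquad U_i=\begin{cases}N_i&\text{if }p=2,\\ \Heis(V\oplus\F_3)&\text{if }p=3,\end{cases}\]
where $H_{i-1}$ acts trivially on the summand $\F_3$. The subgroup $[N_i,z_{i-1}]$ maps onto $V\oplus V^*$, and hence contains $z_i$. So
\begin{equation}\label{eq:N}
[N_i,z_{i-1}]=N_i,\qquad N_i'=\gen{z_i}.
\end{equation}

Suppose that $p=3$. Let $g_i,t_i$ be the standard generators of $\Heis(\F_3)\le U_i$. They commute with $H_{i-1}$, and $[g_i,t_i]=z_i^{-1}$. Choose $a_i\in V$ and $b_i\in V^*$ with $b_i(a_i)=1$. Both are inverted by $z_{i-1}$. By the commutator formula, the element $s_i=a_i^{-1}g_i$, which has order $3$, commutes with $b_it_i$.

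Let $H=H_n/\gen{z_n}$. We keep the names of elements and subgroups for their images in $H$. Note that $H_{n-1}$ embeds into $H$ and that $N_n\ne1$ in $H$.

\subsection{The racks}

Let $\Gamma=H\times\gen c$, where the order of $c$ is the exponent of $H$. Consider the following data $(S,t)$, in each of which $t\in H$ centralizes $S\le\Gamma$:
\begin{itemize}
\item[(i)] $(\gen{hc},\,h)$ for every $h\in H$;
\item[(ii)] $(\gen{s_i,\,b_it_ic},\,b_it_i)$ for every $i\ge2$ at which we used $p=3$;
\item[(iii)] $(\Gamma,1)$ in the quandle case, and both $(\gen{g_1c},1)$ and $(\gen c,t_1)$ in the rack case.
\end{itemize}
Let $Q_n$ be the disjoint union of the corresponding coset spaces $\Gamma/S$, with $L_{gS}=gtcg^{-1}$. This assignment is equivariant, so $Q_n$ is a finite rack. In the quandle case we always have $tc\in S$, so $Q_n$ is a quandle; we denote its point $\Gamma/\Gamma$ by $\infty$.

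The subgroups in (i) have trivial intersection, so $\Gamma$ acts faithfully. The translations are exactly the elements of $Hc$. Thus $\LMlt(Q_n)=\Gamma$ and $\Dis(Q_n)=H$. The group $S\cap H$ is $\gen{s_i}$ in (ii), it is $H$ for the point $\infty$, and it is trivial in all other cases.

\begin{lemma}\label{l:solv}
$Q_n$ is solvable of length at most $n$.
\end{lemma}

\begin{proof}
Define subgroups of $H$ by
\[J_i=N_{i+1}\cdots N_n\quad(1\le i\le n),\qquad M_1=\gen{z_1}U_2\cdots U_n,\qquad M_i=\gen{z_i}J_i\quad(2\le i\le n).\]
In particular, $J_n=M_n=1$. We have $H_j/N_j=H_{j-1}\times U_j/N_j$, with $U_j/N_j$ abelian. By descending induction on $i<n$, the subgroup $J_i$ is normal in $H$ and
\[H/J_i=H_i\times\prod_{j>i}U_j/N_j.\]
Consequently, $M_i/J_i$ is central in $H/J_i$. The groups $J_i/M_{i+1}\simeq N_{i+1}/\gen{z_{i+1}}$ and $H/M_1\simeq H_1/\gen{z_1}$ are abelian. No $s_i$ lies in $J_1$, so $J_1$ acts freely on the points other than $\infty$.

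Let $\alpha_0=1$, and for $i\ge1$ let $\alpha_i$ be the orbit equivalence of $M_i$. For $h\in M_i$ we have $L_{hx}L_x^{-1}=[h,L_x]\in J_i\le M_i$. So $\alpha_i$ is a congruence with $\Dis_{\alpha_i}\le J_i$, and $\alpha_n=0$. Since $M_1$ contains every $S\cap H$, the abelian group $H/M_1$ acts freely on $Q_n/\alpha_1$. For $1\le i<n$, the abelian group $J_i/M_{i+1}$ acts freely on $Q_n/\alpha_{i+1}$ away from $\infty$, which is a block of $\alpha_i$ by itself. By Theorem \ref{thm:cong}, all $\alpha_i/\alpha_{i+1}$ are abelian.
\end{proof}

\begin{lemma}\label{l:lower}
Every admissible series of $Q_n$ has length at least $\lfloor(3n-1)/2\rfloor$ in the quandle case, and at least $\lfloor3n/2\rfloor$ in the rack case.
\end{lemma}

\begin{proof}
Take an admissible series $(\alpha_k,P_k)$ of length $m$, and continue it by repeating $(0,1)$. Put $K_k=H\cap\LMlt^{\alpha_k}$. By \eqref{eq:central} and (S1),
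\begin{equation}\label{eq:rules}
[K_k,H]\le P_k\le K_k,\qquad P_k'\le K_{k+1}.
\end{equation}
Let $x\,\alpha_k\,y$, $a\in P_k$ and $g\in\Gamma$. Then
\begin{equation}\label{eq:force}
gx=ax\ \text{ and }\ gy=a^2y\quad\Longrightarrow\quad[g,\ L_xL_y^{-1}L_x]\in P_{k+1}.
\end{equation}
Indeed, $a$ acts on the fiber of $[x]$ in the hull of $Q_n/\alpha_{k+1}$ as a translation, so $g$ fixes $[x]-[y]+[x]$, and (S2) applies. We derive two implications for $2\le i\le n$.

\smallskip
(A) \emph{If $z_{i-1}$ has order $2$ and lies in $K_k$, then $N_i\le K_k$ and $z_i\in P_{k+1}$.}

By \eqref{eq:N} and \eqref{eq:rules}, $N_i\le P_k\le K_k$. In particular, $a_i\in P_k$. Let $x$ be the point $S$ of the $i$-th coset space in (ii), and put $y=z_{i-1}x$, so that $x\,\alpha_k\,y$. Since $s_i$ fixes $x$, we have
\[g_ix=a_ix,\qquad g_iy=z_{i-1}a_ix=a_i^{-1}y=a_i^2y.\]
Moreover, $L_x=b_it_ic$ and $L_y=b_i^{-1}t_ic$, so $L_xL_y^{-1}L_x=b_i^3t_ic=t_ic$. By \eqref{eq:force}, $z_i^{-1}=[g_i,t_i]\in P_{k+1}$.

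\smallskip
(B) \emph{If $z_{i-1}$ has order $3$ and lies in $P_k$, then $N_i\le K_{k+1}$ and $z_i\in K_{k+2}$.}

We use $N_i=[N_i,z_{i-1}]$ three times. It gives $N_i\le P_k$ by normality, then $N_i\le P_k'\le K_{k+1}$, and then $N_i\le[K_{k+1},H]\le P_{k+1}$. Hence $z_i\in P_{k+1}'\le K_{k+2}$.

\smallskip
Next we locate $z_1$. In the quandle case, $P_0=H$ induces a semiregular group on $Q_n/\alpha_1$ and fixes $[\infty]$, so $z_1\in K_1$. In the rack case, let $x=\gen{g_1c}$ and $y=\gen c$ be the base points of the two coset spaces in (iii). For $g=g_1^2c$ we have $gx=g_1x$ and $gy=g_1^2y$, while $L_xL_y^{-1}L_x=t_1^{-1}c$. By \eqref{eq:force} with $k=0$, the group $P_1$ contains $[g_1^2,t_1^{-1}]=z_1^2$, so $z_1\in P_1$.

Put $k_1=1$. Let $k_i=k_{i-1}+1$ if $z_{i-1}$ has order $2$, and $k_i=k_{i-1}+2$ otherwise. Applying (A) and (B) alternately, we obtain $N_n\le K_{k_n-1}$. Since $N_n\ne1$ and $K_k=1$ for $k\geq m$, it follows that $m\ge k_n$. The sequence $(k_i)$ is $1,2,4,5,7,\dots$ in the quandle case and $1,3,4,6,7,\dots$ in the rack case. So $k_n$ is the stated bound.
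\end{proof}

\begin{proof}[Proof of optimality in Theorem \ref{thm:length}]
For (2) and (3), combine Lemmas \ref{l:solv} and \ref{l:lower} with Theorem \ref{thm:series}. The bound in (3) is strictly increasing in $n$, so the quandle $Q_n$ is not solvable of length at most $n-1$. It therefore embeds into no $(n-1)$-affine left quasigroup, and (1) is optimal as well.
\end{proof}

\end{document}
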